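\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sub}{\#\mathrm{Sub}}
\newcommand{\Col}{\#\mathrm{VertexColorfulSub}}
\newcommand{\Emb}{\#\mathrm{Emb}}
\newcommand{\Hom}{\#\mathrm{Hom}}
\newcommand{\ModW}[1]{\mathrm{Mod}_{#1}\mathrm{W}[1]}
\newcommand{\HH}{\mathcal H}

\title{Modular counting of subgraphs:\\ All pattern classes and all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the parameterized complexity of counting subgraphs modulo a fixed
integer~$q$, for every $q$ and every recursively enumerable class of patterns.
If the patterns have unbounded matching-split number, the problem is
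$\ModW q$-complete. If only their vertex-cover number is unbounded, it is
complete for the odd part of~$q$. All remaining cases were known to be solvable in
polynomial time. This proves the conjecture of Curticapean, Dell, and Husfeldt
(ESA 2021), whose parity case was previously established for hereditary classes
and for classes of trees by Goldberg and Roth (ICALP 2023).
\end{abstract}

\section{Introduction}

For a graph class $\HH$, the problem $\Sub(\HH)$ receives a \emph{pattern}
$H\in\HH$ and a \emph{host} $G$, and asks for the number of subgraphs of $G$
isomorphic to $H$. The parameter is $|V(H)|$. Exact counting is well understood.
It takes polynomial time if $\HH$ has bounded vertex-cover number~\cite{WW,CM},
and it is $\#\mathrm W[1]$-hard otherwise~\cite{CM,CDM}.

Curticapean, Dell, and Husfeldt~\cite{CDH} asked what changes when the count is
only required modulo a fixed integer~$q$. The \emph{matching-split number} of
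$H$, which originates in work of Jansen and Marx on subgraph detection~\cite{JM},
is the least number of vertices whose removal leaves maximum degree at most~$1$.
It is shown in~\cite{CDH} that patterns of bounded matching-split number can be
counted modulo $2^t$ in polynomial time. Three kinds of hardness results
accompany this algorithm: for classes of unbounded tree-width, for matchings
(and hence for hereditary classes of unbounded vertex-cover number) modulo odd
primes, and for paths modulo~$2$. The authors conjectured that there are no
further tractable cases. That is, unbounded matching-split number should imply
hardness modulo~$2$, and unbounded vertex-cover number should imply hardness
modulo odd integers.

The strongest result we know towards this conjecture is due to Goldberg and
Roth~\cite{GR}, who proved its parity case for hereditary classes and for classes
of trees. Peyerimhoff et al.~\cite{PRSSV} obtained related hardness results for
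counting forests and homomorphisms modulo primes. We prove the conjecture in
general and determine the complexity for every modulus.

\begin{theorem}\label{thm:main}
Let $q=2^tq'\ge2$ with $q'$ odd, and let $\HH$ be a recursively enumerable graph
class.
\begin{enumerate}
\item If $\HH$ has bounded vertex-cover number, then $\Sub(\HH)\bmod q$ can be
solved in polynomial time.
\item If $\HH$ has unbounded vertex-cover number and bounded matching-split
number, then $\Sub(\HH)\bmod q$ can be solved in polynomial time if $q'=1$, and
it is $\ModW{q'}$-complete if $q'>1$.
\item If $\HH$ has unbounded matching-split number, then $\Sub(\HH)\bmod q$ is
$\ModW q$-complete.
\end{enumerate}
Completeness is with respect to deterministic Turing fpt-reductions.
\end{theorem}

The algorithms are those of~\cite{WW,CM,CDH}; our contribution is the hardness.
The case $q=2$ is the first part of the conjecture. The second part is phrased
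in~\cite{CDH} as $\ModW p$-completeness for the odd divisors $p$ of $q$.
Theorem~\ref{thm:main} gives hardness for every such $p>1$, and it names the
modulus for which membership holds as well. Since $\mathrm W[1]$ has randomized
reductions to each class $\ModW q$ (see~\cite{BDH,WWWY,CDH}), none of the
complete cases is fixed-parameter tractable unless $\mathrm W[1]$ has randomized
fpt-algorithms.

We derive Theorem~\ref{thm:main} from a statement about single patterns. A
\emph{$k$-certificate} for a prime $p$ (Definition~\ref{def:cert}) is a structure
in $H$ that can be recognized by an algorithm. It yields a graph $J$ of
tree-width at least $k$, together with a reduction from counting colorful copies
of $J$ to counting copies of $H$, modulo any power of~$p$.

\begin{theorem}\label{thm:cert}
For every prime $p$ and every $k\ge 2$ there is an $s$ such that all graphs of
matching-split number at least $s$ have a $k$-certificate. If $p$ is odd, the same
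holds with vertex-cover number in place of matching-split number.
\end{theorem}

A few words on the techniques are in order. As in~\cite{CM}, we place most of
$H$ into the host and force all copies to use it. As in~\cite{GR}, we identify
vertices in the rest of $H$ to create large tree-width, and we isolate the
resulting graph by means of the \emph{fractures} of~\cite{RSW,PRSSV}. The
coefficient of this graph is a weighted count of the ways to take it apart into a
copy of $H$. For a general pattern these ways are hard to list, and their
weights may cancel. We therefore delete the vertices of high degree and show by a
density argument that one of four configurations must occur: many large classes
of twins, many small components, many \emph{sites} in large components, or a long
path of degree-two vertices. In the first three cases we find identifications
for which only one way contributes modulo~$p$. In the last case we count Euler
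trails, using the idea of Flum and Grohe~\cite{FG} that lengths can simulate
directions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. A vertex set is \emph{connected} if it induces a
connected graph. We write $N(X)$ for the set of neighbors of $X$ outside $X$, and
$N[X]=X\cup N(X)$.

\paragraph{Subgraph problems.}
A graph $G$ is \emph{$J$-colored} if it comes with a homomorphism to $J$. Maps
between $J$-colored graphs are required to preserve colors. We write $\Hom$ and
$\Emb$ for the numbers of such homomorphisms and injective homomorphisms.
Thus $\Col(J,G)=\Hom(J,G)$ is the number of colorful copies of $J$ in $G$.

Let $J$ have no isolated vertices. A \emph{fracture} $\rho$ assigns to each
$v\in V(J)$ a partition $\rho_v$ of the edges at $v$. Splitting each $v$ into one
vertex per part gives a $J$-colored graph $J_\rho$. Put
\[
 \mu(\rho)=\prod_{v\in V(J)}(-1)^{|\rho_v|-1}(|\rho_v|-1)!\,.
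\]
The following lemma is a form of the complexity monotonicity
of~\cite{RSW,PRSSV}. The appendix contains a proof.

\begin{lemma}\label{lem:fracture}
Let $a$ be an integer-valued function on the fractures of $J$ such that
$\sum_\rho a(\rho)\mu(\rho)$ is not divisible by the prime $p$. Given $a$ and an
oracle for $G\mapsto\sum_\rho a(\rho)\Emb(J_\rho,G)\bmod p^e$, we can compute
$\Col(J,G)\bmod p^e$ in time $f(J)\cdot|G|^{O(1)}$, where $f$ is computable.
\end{lemma}

\paragraph{Modular counting.}
We call a problem \emph{$\ModW q$-hard} if counting cliques of a given size
modulo $q$ reduces to it, and \emph{$\ModW q$-complete} if it also reduces to
that problem. Our source of hardness is the following.

\begin{lemma}[\cite{CDH}]\label{lem:source}
For every $q\ge2$ and every recursively enumerable class $\mathcal J$ of
unbounded tree-width, $\Col(\mathcal J)\bmod q$ is $\ModW q$-hard.
\end{lemma}

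\paragraph{Background from graph theory.}
Until the proof of Theorem~\ref{thm:main}, we fix a prime $p$ and an integer
$k\ge2$. All constants may depend on them. Graphs of tree-width at most $k$ have
at most $k$ edges per vertex, contain a vertex of degree at most $k$, and exclude
$K_{k+2}$ and $K_{k+1,k+1}$ as minors. Two more standard facts
(cf.~\cite{Gaj,FLMS}) are proved in the appendix.

\begin{lemma}\label{lem:nbhd}
In a graph of tree-width at most $k$, let $K$ be a vertex set and let
$X_1,X_2,\dots$ be disjoint connected sets avoiding $K$. There are at most
$(k+2^k)|K|+1$ distinct sets $N(X_i)\cap K$.
\end{lemma}

\begin{lemma}\label{lem:decomp}
For every $\delta>0$ there is an $s$ such that every $n$-vertex graph of
tree-width at most $k$ has a set of at most $\delta n$ vertices whose removal
leaves components with at most $s$ vertices and at most $2k+2$ neighbors each.
\end{lemma}

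There are cubic bipartite graphs of arbitrarily large girth (take bipartite
double covers of the graphs in~\cite{ES}), and cubic graphs of large girth have
large clique minors~\cite{Tho}. So for each $g$ we can fix a cubic bipartite
graph $W_g$ of girth greater than $g$ and tree-width greater than $2k$. By
K\H onig's theorem we can also fix a proper edge-coloring of $W_g$ with colors
$1,2,3$. We abbreviate $W=W_3$.

\section{Gluing vertices of the pattern}\label{sec:glue}

This section sets up the reduction that is used in three of the four cases.

A \emph{gluing} of $H$ is a set $B\subseteq V(H)$ such that $H[B]$ has no isolated
vertices, together with a partition of $B$ into independent \emph{classes}.
Identifying each class to one vertex and merging parallel edges gives a graph
$Q$. The classes induce the \emph{skeleton} $J$ in $Q$.

A \emph{lift} is a graph $F\cong H$ with a homomorphism $F\to Q$ that is
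surjective on edges, and under which each vertex outside $B$ has exactly one
preimage. We identify these vertices with their preimages. The other $|B|$
vertices of $F$ lie \emph{over} the classes. Lifts are considered up to
isomorphisms that commute with the maps to $Q$. The graph $H$ with its quotient
map is the \emph{trivial lift}.

\begin{definition}
A gluing is \emph{tight} if the following hold.
\begin{enumerate}
\item[(T1)] In every lift, the subgraph over $J$ has the form $J_\rho$.
\item[(T2)] A lift has at most $p$ vertices over each class if and only if it is
trivial.
\end{enumerate}
\end{definition}

For example, a gluing is tight if its classes have size at most $p$, no two edges
of $H[B]$ are merged, and there is no nontrivial lift.

\begin{lemma}\label{lem:tight}
Given a tight gluing of $H$ and an oracle for $\Sub(H,\cdot)\bmod p^e$, we can
compute $\Col(J,G)\bmod p^e$ in time $f(H)\cdot|G|^{O(1)}$.
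\end{lemma}

\begin{proof}
Take the disjoint union of the $J$-colored graph $G$ and $H-B$. Join each vertex
of color $w$ to all neighbors of $w$ in $Q-V(J)$. The resulting host is
$Q$-colored. By inclusion--exclusion over deletions of vertices and edges, we
can count the copies of $H$ that contain all vertices of $H-B$ and an edge over
each edge of $Q$. These copies are lifts.

By (T1), such a copy meets $G$ in the image of some $J_\rho$. Since $J_\rho$ has
no nontrivial color-preserving automorphism, the count equals
$\sum_\rho a(\rho)\Emb(J_\rho,G)$, where $a(\rho)$ is the number of lifts that
restrict to $J_\rho$. Now $p$ divides $\mu(\rho)$ exactly if some $\rho_v$ has more
than $p$ parts. By (T2), $p$ does not divide $\sum_\rho a(\rho)\mu(\rho)$, and
Lemma~\ref{lem:fracture} applies.
\end{proof}

Given a threshold $D$, we call the vertices of degree greater than $D$
\emph{hubs}. We always write $K$ for the set of hubs of $H$ and $L=H-K$. The
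\emph{label} of a vertex of $L$ is its set of neighbors in $K$. A gluing is
\emph{low} if $B\subseteq V(L)$, all hubs adjacent to $B$ have degree greater
than $D+|B|$, and no two edges of $L$ are merged.

\begin{lemma}\label{lem:low}
Let $F$ be a lift of a low gluing.
\begin{enumerate}
\item[(a)] The hubs of $F$ are the vertices in $K$. We have $F-K\cong L$, and each
edge of $Q-K$ has exactly one preimage. We may thus identify $E(F-K)$ with
$E(L)$.
\item[(b)] Suppose that glued vertices have distance greater than $\ell$ in $L$,
and that each cycle of length at most $\ell$ in $Q-K$ is the image of a cycle of
$L$. If two edges meet at $v$ on a cycle of length at most $\ell$ in $L$, then
they share their end over $v$ in $F$.
\item[(c)] If glued vertices have equal labels and $F-K$ equals $L$ as a graph
over $Q-K$, then $F$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A hub loses at most $|B|$ edges in $Q$, so it remains a hub in $F$. As
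$F\cong H$, there are no other hubs, and $F-K\cong L$. Hence $F-K$ and $Q-K$ have
equally many edges.

(b) View cycles as edge sets. We show by induction on $j\le\ell$ that $L$ and
$F-K$ have the same cycles of length $j$. Let $C$ be such a cycle of $F-K$. Its
image in $Q-K$ is a closed trail, so $C$ contains a cycle $C'$ of $Q-K$, and $C'$
is a cycle of $L$. If $C'$ were shorter than $C$, it would be a cycle of $F-K$ by
induction, which is impossible inside $C$. So $C$ is a cycle of $L$. Both graphs
have equally many cycles of length $j$, which completes the induction. Finally,
a short cycle of $L$ contains no two glued vertices. It is therefore a cycle in
each of $L$, $Q-K$, and $F-K$, with the same incidences.

(c) In this case $F$ is a spanning subgraph of $H$ with as many edges as $H$.
\end{proof}

\section{Hardness from long bare paths}\label{sec:paths}

In this section, we treat patterns that contain a long path of degree-two
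vertices in $L$. Put $m=8k^2+1$ and $\lambda=(m+3)(3m+2)^{8^k}$. A \emph{bare
path} is a path $v_0v_1\dots v_{\lambda+1}$ in $L$ whose $\lambda$ inner vertices
have degree $2$ in $L$. It is \emph{free} if at most $k$ hubs are adjacent to its
inner vertices, and these hubs have degree greater than $D+\lambda$.

\begin{lemma}\label{lem:path}
Given a free bare path in $H$, we can compute a graph $J$ of tree-width at least
$k$ for which the conclusion of Lemma~\ref{lem:tight} holds.
\end{lemma}

\begin{proof}
Let $A$ be the set of hubs adjacent to inner vertices, and let
$H_0=H-\{v_1,\dots,v_\lambda\}$. A word $w$ of length $\lambda$ over the alphabet
$2^A$ is \emph{valid} if giving each $v_i$ the label $w_i$ yields a graph
isomorphic to $H$. Counting edges shows that all valid words have the same total
size $\sum_i|w_i|$. Order the alphabet arbitrarily and let $w$ be the
lexicographically least valid word.

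\emph{Stations.} Cut $w$ into $3m+2$ equal parts. If a part misses a three-letter
factor of the current word, continue with that part. There are at most $8^k$
three-letter words. So we arrive at a factor $u$ whose parts have length at least
$m+3$ and each contain all three-letter factors of $u$. We choose $m$ occurrences
of a two-letter word $\alpha\beta$, the \emph{stations}, as follows.
\begin{enumerate}
\item[(A)] Suppose $u$ contains $\alpha\beta\gamma$ and $\alpha\beta\gamma'$ with
$\gamma'<\gamma$. Choose station $j$ in part $2j$, followed by $\gamma$ if
$j\le4k^2$ and by $\gamma'$ otherwise.
\item[(B)] Otherwise any two consecutive letters of $u$ determine the next one.
Let $\alpha\beta$ begin $u$. It recurs in the third part, at offset $d$ say, so
$u$ has period $d$. Choose the stations at offsets $d,2d,\dots,md$.
\end{enumerate}
Each station is an edge of the path $v_1\dots v_\lambda$. Removing these edges
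leaves \emph{segments} $0,\dots,m$, each with more than $m$ edges. In case (B),
the segments $1,\dots,m-1$ carry the same word.

\emph{The graph $J$.} Start with a directed path whose vertices are the stations
and whose arcs are the segments $1,\dots,m-1$. Group the first $m-1$ stations into
$2k^2$ \emph{slots} of four consecutive stations. Assign the first $k^2$ slots to
the points of the $k\times k$ grid row by row, and the others column by column.
Consider a grid point, and let $a<a'$ and $b<b'$ be the even-numbered stations of
its two slots. Under \emph{option I} we identify $a$ with $b$. Under \emph{option
II} we identify $a$ with $b'$ and $a'$ with $b$. Any choice of options gives an
orientation of a simple graph $J$ that has the grid as a minor.

Every directed Euler trail of $J$ leads from station $1$ to station $m$. By
reordering the segments, it defines a rearrangement of $w$. We claim that for some
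choice of options, the number of trails that define valid words is not divisible
by $p$.

In case (A), use option I throughout. Any trail other than the original one first
deviates when it arrives at a station and leaves from the \emph{later} station
identified with it. It then reads $\gamma'$ in place of $\gamma$, so its word is
smaller than $w$ and invalid. Exactly one trail remains.

In case (B), all trails define $w$. At each grid point a trail either passes
straight through both slots or exchanges their exits. Option I realizes each
behavior in one way. Option II realizes the straight behavior in one way and the
exchange in two ways; its fourth set of transitions closes off a cycle. Let
$\mathcal S$ be the family of sets of grid points at which exchanging the exits
leaves a single trail. If option II is used on the set $R$, the number of trails
is $E_R=\sum_{S\in\mathcal S}2^{|S\cap R|}$. As $\emptyset\in\mathcal S$,
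\[
 \sum_R 2^{k^2-|R|}(-1)^{|R|}E_R
 =\sum_{S\in\mathcal S}(2-1)^{k^2-|S|}(2-2)^{|S|}=1 .
\]
So some $E_R$ is not divisible by $p$, and the claim follows.

\emph{The reduction.} Let $G$ be $J$-colored and orient it like $J$. We build a
labeled graph $G'$. Replace each vertex $x$ by an edge $x^-x^+$ with labels
$\alpha,\beta$. Replace each arc $xy$ over segment $j$ by a fresh labeled copy of
that segment from $x^+$ to $y^-$. Add $v_1$ with label $w_1$, and join it by copies
of segment $0$ to all $x^-$ over station $1$. Add $v_\lambda$ in the same way, using
segment $m$. The host consists of $H_0$, $G'$, the edges $v_0v_1$ and
$v_\lambda v_{\lambda+1}$, and the edges to $A$ prescribed by the labels.

By inclusion--exclusion, we count the copies $F$ of $H$ that contain $H_0$, the
two extra edges, and an edge from a copy of each segment. All vertices of $K$
have degree greater than $D$ already in $H_0$, so $F-K\cong L$. Comparing degrees
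shows that the $\lambda$ vertices of $F$ in $G'$ have degree $2$ in $F-K$.
Comparing the numbers of components then shows that they form a single path $P$
from $v_1$ to $v_\lambda$.

The path $P$ consists of whole segments and pairwise disjoint station edges. It
uses every segment type. It cannot use a type twice, because segments have more
than $m$ edges and $P$ has only $\lambda-1$. So $P$ has $m+1$ segments and $m$
station edges, which must alternate. Hence $P$ respects the orientation. It
corresponds to an Euler trail of $J$ together with an embedding into $G$ of the
path $J_\rho$ defined by that trail.

The labels along $P$ spell the rearrangement $w'$ defined by the trail. The copy
$F$ uses subsets of these labels, and $w'$ has the total size of a valid word. So
$P$ extends to one copy if $w'$ is valid and to none otherwise. We have thus
computed $\sum_\rho\Emb(J_\rho,G)$, summed over the trails with valid words. All
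these fractures have the same value $\mu(\rho)=\pm1$, and
Lemma~\ref{lem:fracture} applies.
\end{proof}

\begin{definition}\label{def:cert}
A \emph{$k$-certificate} of $H$ is a tight gluing whose skeleton has tree-width at
least $k$, or a free bare path with respect to some threshold $D$.
\end{definition}

Whether $H$ has a $k$-certificate is decidable. If $H$ has tree-width at least
$k$, then the non-isolated vertices, in singleton classes, form one.

\section{Hardness from small components}\label{sec:small}

We now consider patterns in which $L$ has many small components. Components
with at most two vertices come first. A set $S\subseteq V(H)$ is
\emph{$m$-rich} if $H-S$ has at least $m$ components that have at most two
vertices and whose neighborhood is exactly $S$. If $H$ has tree-width at most $k$
and $m>k$, then $|S|\le k$.

\begin{lemma}\label{lem:rich}
There is an $m$ such that every graph $H$ of tree-width at most $k$ with at least
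$m$ distinct $m$-rich sets has a $k$-certificate.
\end{lemma}

\begin{proof}
Let $D=k+1$ and let $m$ be large. Rich sets consist of hubs, and their small
components are components of $L$. For $S\subseteq K$, let $n(S)$ count the
components of $L$ with neighborhood $S$ in $H$. Call $S$ \emph{popular} if
$n(S)\ge(k+2)^2$.

The sunflower lemma gives many rich sets $S_i=A\cup P_i$ with disjoint nonempty
petals $P_i$ outside $A$. There are no $k+2$ petals such that any two of them meet
a common popular set. Indeed, each petal becomes connected by adding one of its
components, and further components would complete a $K_{k+2}$ minor. By Ramsey's
theorem, we may assume that no popular set meets two petals.

For each $i$, pick $c_i\in P_i$ and three components for $S_i$ that are isomorphic
as labeled graphs. We call them \emph{twins}. In each twin, name corresponding
vertices $a$ and $x$ so that $a$ is adjacent to $c_i$ and the twin is $\{a,x\}$,
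where possibly $a=x$. By the pigeonhole principle, we may assume that all twins
have the same size, and that $N(x)\cap A$ is the same for all of them. Keep one
index for each vertex of $W$. For each edge $ij$ of $W$, glue the $x$-vertices of
a fresh twin for $i$ and a fresh twin for $j$. Let $B$ consist of the $c_i$ and the
$r=3|V(W)|$ twins. The skeleton contains a subdivision of $W$. We show that every
lift $F$ is trivial.

Only edges to $A$ are merged. As $m$ is large compared to $D|B|$, all hubs outside
$B$ remain hubs, and some vertex over each $c_i$ is a hub, which we again call
$c_i$. There can be no other hubs, so $F-K\cong L$. Every edge of $L$ has a preimage
in $F-K$, so there are no other edges in $F-K$. In particular, a second vertex
over $c_i$ would be isolated in $F-K$. It follows that the components of $L$
outside $B$ persist with the same labels, and that the twins are replaced by $r$
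\emph{new} components of the same size.

Let $\theta=(k+2)^2+r$. The sum $\sum_S\max(0,n(S)-\theta)$ is an isomorphism
invariant. Removing the twins decreases it by $r$, so each new component must
increase it by one. The neighborhood of each new component is therefore popular
in $H$, and it meets at most one petal.

For each twin, the edge $ac_i$ has a preimage that joins a new component to the
hub $c_i$. Different twins give different new components in this way. For twins
of size one, this holds because no new component is adjacent to two petals. For
twins of size two, it holds because their $a$-vertices are distinct and
nonadjacent in $Q$. So we have found all new components, each lies over its twin,
and each is adjacent only to its own petal and to $A$. Since glued vertices have
the same neighbors in $A$, the lift $F$ is a spanning subgraph of $H$. Hence
$F=H$.
\end{proof}

\begin{lemma}\label{lem:edges}
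Let $p$ be odd. Suppose that $L$ has $|E(W)|$ components that are single edges,
all isomorphic as labeled graphs, and that the hubs adjacent to them have degree
greater than $D+2|E(W)|$. Then $H$ has a $k$-certificate.
\end{lemma}

\begin{proof}
Glue these edges to form $W$, with corresponding ends on the same side of the
bipartition. The classes have size $3\le p$. By Lemma~\ref{lem:low}(a), the part
of any lift over $W$ is a perfect matching. By part (c), the lift is trivial.
\end{proof}

For larger components we use that a vertex cannot usefully be split into more
than $p$ parts. If $p-1$ parts are already spoken for, the remaining edges must
stay together.

\begin{lemma}\label{lem:comp}
For every $h$ there is an $r$ with the following property. Suppose that $L$ has $r$
components, each with between $3$ and $h$ vertices, whose labels lie in a set $A$ of
at most $k$ hubs of degree greater than $D+r$. Then $H$ has a $k$-certificate.
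\end{lemma}

\begin{proof}
The construction below uses at most $r_0=r_0(h)$ components. A \emph{type} is an
isomorphism class of labeled components, and $n_\sigma$ is the number of components
of type $\sigma$. For large $r$, some type with labels in $A$ is very frequent. Let
$Z$ be its underlying graph. Among the boundedly many types on $Z$ with labels in
$A$, we can step down to a type $\tau$ such that $n_\tau\ge r_0$ and no count of
these types lies in $[n_\tau-r_0,n_\tau-1]$.

A connected graph on at least two vertices has two vertices that are not cut
vertices. Among these vertices of $\tau$, let $z$ have a smallest label, and let
$x\ne z$ have a smallest label among the rest. Let $y$ be any third vertex, and put
$m=|E(Z)|$.

\emph{The gluing.} We use copies of $\tau$ in three roles, and $B$ consists of all
their vertices.
\begin{enumerate}
\item There is one \emph{node} copy for each vertex of $W$.
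\item For each edge of $W$, there is a row of $2|V(Z)|$ \emph{links}. They
alternate in direction, and consecutive links are glued $x$ to $x$ or $z$ to $z$.
For edge color $1$, the row begins and ends with $x$, and these ends are glued to
the $x$-vertices of the two nodes. For color $2$, we do the same with $z$. For
color $3$, the row begins and ends with $x$, and these ends are glued to the
$y$-vertices of the nodes.
\item Leave out the first two and the last two links of a row. For every
$v\in V(Z)\setminus\{x,z\}$, two consecutive links among the others are
\emph{protected at $v$}: in each of them, $v$ is glued to the $x$-vertices of $p-1$
fresh \emph{source} copies.
\end{enumerate}
The gluing is low, its classes have size at most $p$, and its skeleton has $W$ as a
minor. A cycle of the skeleton that leaves a copy traverses a whole row. So
Lemma~\ref{lem:low}(b) applies with $\ell=|V(Z)|$. In every lift, the edges of each
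block of a copy remain connected, and the edges of a copy at $x$ stay at one
vertex, as do those at $z$. By Lemma~\ref{lem:low}(a), the part over the skeleton is
a disjoint union of copies of $Z$, which we call \emph{tiles}. This gives (T1). For
(T2), consider a lift $F$ with at most $p$ vertices over each class.

\emph{Every copy is a tile.} A tile that meets a source but misses its edges at $x$
would be a proper part of the source, and would have fewer than $m$ edges. So each
source is a tile, and it occupies a vertex of its own over its class. Consequently,
the edges at $v$ of a link protected at $v$ stay at one vertex.

For the same reason, every tile that meets a link contains its edges at $x$ or its
edges at $z$. So a link is either a tile, or it is \emph{broken} into two connected
parts in different tiles, one containing $x$ and one containing $z$. The tile of
such a part continues into the neighboring copy. If that copy is a link, then it
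is broken too, and the tile consists of the two adjacent parts. Thus, if one link
of a row is broken, then all are, and their left parts all have the same number
$a$ of edges.

Take a broken link with $x$ on the left. Its parts are unions of blocks, so they
meet at a cut vertex $v$ that separates $x$ from $z$. Let $a_v$ count the edges on the
side of $v$ that contains $x$, and $b_v$ those on the side that contains $z$, both
including the edges to $v$. The parts are connected, so $a_v\le a\le m-b_v$. If $v'$
is a later such cut vertex on the way from $x$ to $z$, then $a_{v'}>m-b_v$. Hence
$a$ determines $v$. But the row contains a link with $x$ on the left that is
protected at $v$, and this link cannot be broken at $v$. So all links are tiles.
The $m$ edges of each node are now separated from the rest and form a tile too.

\emph{The labels are unchanged.} An isomorphism from $F$ to $H$ permutes $K$, so it
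preserves the multiset of counts of the types on $Z$. Only types with labels in $A$
can change their counts. Hence the new count of $\tau$ is an old count of such a
type, and it lies in $[n_\tau-r_0,n_\tau]$. It must be $n_\tau$, so every tile has type
$\tau$.

Fix a tile. Its unglued vertices keep their labels, since $F\to Q$ is surjective on
edges. Its vertex $z$ is glued only to copies of $z$, so the label of $z$ can only
shrink. By the choice of $z$, it does not. If $x$ is glued only to copies of $x$,
then its label is unchanged by the same argument, applied to the remaining
non-cut vertices. By construction, at most one vertex of the tile is left. Its
label is determined by the multiset of labels of $\tau$. So $F$ is trivial.
\end{proof}

\section{Hardness from large components}\label{sec:large}

In this section, we glue vertices whose edges are held together by short cycles.
A lift may try to leave such a pair identified and split some other vertex
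instead. We first define \emph{sites}, at which this is impossible, and then show
how to find them. Degrees, distances, and neighborhoods refer to $L$ unless we
speak of hubs.

A \emph{branch} is a connected set with at most one neighbor, its \emph{apex}. A
connected set that meets a branch and avoids its apex lies inside the branch.
Hence two branches that intersect or are adjacent are nested, unless their union
is a component.

Let $X$ be a connected set that is not a component, and let $Y=L[N[X]]$. The
\emph{limbs} of $X$ are the maximal branches contained in $X$. They are disjoint
and nonadjacent. For $v\in X$, a \emph{bundle} at $v$ is the set of edges from $v$
to one component of $Y-v$. Any two edges of a bundle meet at $v$ on a cycle of $Y$.
We call $v$ a \emph{joint} if at least two components of $Y-v$ meet $N(X)$. If $v$
is not a joint, then all edges at $v$ that do not meet a limb lie in one bundle.

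A \emph{$\beta$-chain} of length $r$ consists of distinct vertices $v_0,\dots,v_r$
and connected subgraphs $\Gamma_1,\dots,\Gamma_r$, the \emph{beads}, with at most
$\beta$ vertices each. The bead $\Gamma_j$ contains $v_{j-1}$ and $v_j$, and its
other vertices are \emph{inner}. Consecutive beads share only $v_j$, and other pairs
of beads are disjoint. Every edge at a vertex of the chain other than $v_0,v_r$ must
lie in a bead. The chain is \emph{reduced} if no inner vertex separates the two
ends of its bead within that bead. Every chain can be subdivided into a reduced
one. If $U_0\subsetneq\dots\subsetneq U_r$ are branches with apexes $v_0,\dots,v_r$,
then the sets $(U_j\setminus U_{j-1})\cup\{v_j\}$ induce the beads of a chain.

\subsection{Gluing sites}

\begin{definition}
Let $M=M_s=s\,|V(W_s)|$. An \emph{$s$-site} consists of connected sets $T\subseteq X$
with $|N[X]|\le s$, three distinct \emph{terminals} $x_1,x_2,x_3\in T$ that are not
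cut vertices of $Y=L[N[X]]$, and an integer $\theta\ge M$, subject to the following.
\begin{enumerate}
\item[(S1)] The component of $X$ has more than $3\theta$ vertices, and no branch
that meets $N[X]$ has size in $(\theta-M,\theta+M]$.
\item[(S2)] One of two conditions holds.
\begin{enumerate}
\item[(a)] The terminals have degree at most $4k$, and all joints in $T$ have degree
greater than $8k$.
\item[(b)] There is a reduced $\beta$-chain such that $X$ is the component of
$L-\{v_0,v_r\}$ containing $v_1$, and $T$ is the union of all beads except the first
and last $\beta+2$. The terminals are inner vertices of beads whose indices differ
pairwise by at least $2\beta+4$. No branch that meets $N[X]$ has size in
$(\beta,M]$.
\end{enumerate}
\end{enumerate}
\end{definition}

The \emph{core} of a graph is the set of vertices that lie in no branch of size at
most $\theta$. The \emph{depth} of a vertex is its distance from the core. In the
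component of a site, the apex of a maximal branch of size at most $\theta$ lies in
the core, so all depths there are at most $\theta$. Sites are \emph{alike} if they
agree in $s$, in $\theta$, in the case of (S2) including $\beta$, and in the label and
depth of each $x_j$.

\begin{lemma}\label{lem:site}
Suppose that $L$ contains $|V(W_s)|$ alike $s$-sites whose sets $N[X]$ have pairwise
distance greater than $s$, and that all hubs adjacent to these sets have degree
greater than $D+M_s$. Then $H$ has a $k$-certificate.
\end{lemma}

\begin{proof}
Index the sites by $V(W_s)$ and let $B$ be the union of their sets $T$. For each edge
of color $j$ in $W_s$, glue the terminals $x_j$ of its two sites. This gluing is low.
Its skeleton arises by contracting a matching in a graph that has $W_s$ as a minor,
so its tree-width is at least $k$. Let $F$ be a lift and $F'=F-K\cong L$. We show
that $F$ is trivial.

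\emph{Step 1: Bundles stay together.} Consider a cycle of length at most $s$ in
$Q-K$ that is not the image of a cycle of $L$. It consists of paths of $L$ between
terminals, joined at glued pairs. Each path has both ends in the same site, since
sites are far apart. The glued pairs thus form a closed trail of length at most $s$
in $W_s$, which is impossible. By Lemma~\ref{lem:low}(b), the edges of each bundle
stay at one vertex of $F'$.

Let $U$ be the union of the sets $N[X]$. At most $M$ vertices of $F'$ lie over $U$.
Every branch of $L$ that avoids $U$ is also a branch of $F'$. The two graphs have
equally many components, and equally many branches, of each size. By (S1), it
follows that
\begin{equation}\label{eq:nocomp}
\text{no component of $F'$ lies entirely over $U$.}
\end{equation}
In case (b), it follows likewise that no branch of $F'$ over $U$ has more than
$\beta$ vertices.

\emph{Step 2: At each $v\in B$, the edges that meet no limb stay together.} By Step~1,
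we may assume that $v$ is a joint.

In case (a), consider the invariant $\sum_u\max(0,\deg u-8k)$. Glued pairs contribute
nothing to it in $L$ or $F'$. Splitting another vertex cannot increase it, and
splitting $v$ would decrease it. So $v$ is not split.

In case (b), $v$ is some $v_j$. Its bundles lead to the left, to the right, or into
limbs. Suppose that the left and right bundles are at different vertices of $F'$.
The beads with indices $j-\beta-1,\dots,j+\beta+2$ contain at most one terminal, and
only one bundle at $v$ leads towards it. By symmetry, we may assume that the vertex
$v'$ that carries the right bundle does not carry this bundle. Let $R$ be the set of
vertices reachable from $v'$ in $F'$ without entering a vertex over
$v_{j+\beta+1}$. No vertex of $R$ lies over a terminal, so $R$ lies over $U$, and all
edges that leave $R$ belong to the left bundle at $v_{j+\beta+1}$. By
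\eqref{eq:nocomp}, there is such an edge. Then $R$ is a branch with vertices over
each of $v_j,\dots,v_{j+\beta}$, contrary to Step~1.

\emph{Step 3: Limbs are only rearranged into other branches.} Let $L^\circ$ be $L$
without all limbs of all sites. By Step~2, the edges of $L^\circ$ and its vertices
outside $B$ form a subgraph $F^\circ$ of $F'$ that equals $L^\circ$, except that some
number $u\ge0$ of glued pairs may be identified. Obtain multigraphs $L^*$ from $L$
and $F^*$ from $F'$ by deleting the edges of $L^\circ$ and identifying all of
$V(L^\circ)$ and $V(F^\circ)$, respectively, to one vertex. They have the same edges,
and both are connected by \eqref{eq:nocomp}. As $F^*$ has $u$ more vertices, the
dimension of its cycle space is smaller by $u$.

The cycle space of $L^*$ is spanned by the cycles that lie in a limb together with
its apex. These have length at most $s$, so they are cycles of $F'$, and they belong
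to the cycle space of $F^*$. Thus $u=0$, and every cycle of $F^*$ has even degrees in
$F'$. In particular, no path of $F'$ joins two distinct vertices of $F^\circ$ without
using an edge of $F^\circ$. So $F'$, like $L$, arises from $L^\circ$ by attaching
branches of total size at most $M$ to vertices of $U$.

\emph{Step 4: $L$ and $F'$ have the same core.} In both graphs, the attached branches
avoid the core because $M\le\theta$. Consider a branch of either graph that meets
$L^\circ$. If its apex lies in an attached branch, then it contains a whole component
of $L^\circ$ that meets $U$, so it has more than $\theta$ vertices. Otherwise it is a
branch of $L^\circ$ together with everything attached to it. The sizes of the two
versions of such a branch in $L$ and $F'$ differ by at most $M$, and they agree unless
it meets $U$. By (S1), one size is at most $\theta$ if and only if the other is.

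\emph{Step 5: Depths.} For a vertex $w$ of $F'$, let $d(w)$ be the depth in $L$ of the
vertices that it lies over. This is well defined, because glued terminals have equal
depth. The function $d$ vanishes on the core and changes by at most one along edges.
Hence the depth of $w$ in $F'$ is at least $d(w)$. Now sum the depths of both ends
over all edges in components that meet the core. This sum is an isomorphism
invariant, and in $L$ it equals the corresponding sum of $d$ in $F'$. So the depth in
$F'$ equals $d$ on these components.

Let $v\in B$ be unglued. Any vertex over $v$ outside $F^\circ$ has positive depth, so
it has an edge along which $d$ decreases. If $v\in V(L^\circ)$, such a vertex would
only have edges into limbs, along which $d$ increases. If $v$ lies in a limb, then
all edges at $v$ along which $d$ decreases belong to the bundle that leads to the apex
of the limb. In both cases, exactly one vertex lies over $v$. Over each glued pair lie
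at most two vertices, because a terminal has only one bundle. Since $F'$ and $L$ have
equally many vertices, there are exactly two. So $F'=L$, and
Lemma~\ref{lem:low}(c) completes the proof.
\end{proof}

\subsection{Finding sites}

We say that a vertex set \emph{contains} a site if it contains the set $N[X]$ of
that site.

\begin{lemma}\label{lem:chain}
For every $\beta$ there is a $g(\beta)$ such that each $\beta$-chain of length
$g(\beta)$ contains a bare path or an $s$-site, where $s$ and $\theta$ depend only
on $\beta$.
\end{lemma}

\begin{proof}
Make the chain reduced. If $\lambda+1$ consecutive beads are single edges, we have a
bare path. Otherwise any $\lambda+1$ consecutive beads include one with an inner
vertex. Such a bead is not a path between its ends, so it has an inner vertex that
is not a cut vertex.

Near the middle of the chain, choose three of these vertices as terminals, with
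successive bead indices differing by between $2\beta+4$ and $2\beta+\lambda+4$. Let $T$
be the union of the beads from the first terminal to the last. Adding $\beta+2$ beads
on either side gives a subchain with at most $s=\beta(6\beta+2\lambda+13)$ vertices,
which defines $X$ as in (S2b). Put $\theta=M_s+\beta$, and take $g(\beta)$ so large that
more than $3\theta$ beads remain on either side. A branch that contains some $v_j$ of
the subchain also contains the rest of the chain's vertices $v_i$ on one side of
$v_j$, so it has more than $3\theta$ vertices. Any other branch that meets $N[X]$ lies
inside a bead. Hence (S1) and (S2b) hold.
\end{proof}

\begin{lemma}\label{lem:find}
There is an $s_0$ such that for every $s_1$ there is an $s_2\ge s_1$ with the following
property. Let $L$ have tree-width at most $k$. Let $X$ be connected with
$s_0\le|X|\le s_1$ and $|N(X)|\le 2k+2$, and let its component have more than $s_2$
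vertices. Then $X$ lies in a connected set of at most $s_2$ vertices that contains a
bare path or an $s$-site with $s,\theta\le s_2$.
\end{lemma}

\begin{proof}
Put $b=2k+2$ and $Y=L[N[X]]$, and assume that $Y$ contains no bare path. A \emph{tip}
is a vertex of $X$ that has degree at most $4k$ and is not a cut vertex of $Y$. A joint
is \emph{small} if its degree is at most $8k$. The \emph{cells} are the components of
$L[X]$ after deleting the small joints.

\emph{Case 1: Some cell $T$ contains three tips.} With these as terminals, (S2a)
holds. Put $s=s_1+b$ and $M=M_s$. If (S1) holds for some $\theta=2jM$ with
$1\le j\le(s^2+1)(g(4M)+2)$, we are done. Otherwise, for large $s_2$, each of the
disjoint intervals $(2jM-M,2jM+M]$ contains the size of a branch that meets $N[X]$. At
most $s^2$ of these branches have their apex in $N[X]$. The others contain $N[X]$, so
they are nested. We find $g(4M)+1$ nested branches for consecutive values of $j$. They
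give a $4M$-chain of length $g(4M)$, and Lemma~\ref{lem:chain} applies. The largest of
the branches, with its apex, is the required connected set.

\emph{Case 2: Every cell contains at most two tips.} We first bound the size of a
cell $C$. For each small joint $v$ adjacent to $C$, some component of $Y-v$ avoids $C$
and meets $N(X)$. These components are disjoint for different $v$. Hence
$|N(C)|\le2b$. Call the tips in $C$ and the vertices of $N(C)$ \emph{special}. There
are at most $\sigma=2b+2$ of them. In $Y'=L[N[C]]$, every non-cut vertex of degree at
most $4k$ is special.

Consider a block of $Y'$ that contains at most two cut vertices and some other vertex.
Deleting the cut vertices leaves a vertex of degree at most $k$. That vertex has degree
at most $k+2\le4k$ in $Y'$, so it is special. Thus there are at most $\sigma$ such
blocks. In particular, the block-cut tree has at most $\sigma$ leaves, so it has maximum
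degree at most $\sigma$ and fewer than $\sigma$ nodes of degree at least three. It
follows that all but $2\sigma$ blocks are bridges. At least half of the vertices of any
block have degree at most $4k$ in it, and these are cut vertices or special. So each
block has at most $4\sigma$ vertices. Therefore all but $8\sigma^2+2\sigma$ vertices of
$Y'$ lie in $C$ and have degree two, with both edges being bridges. They form at most
$8\sigma^2+2\sigma$ paths, each with fewer than $\lambda$ vertices. So
$|C|\le c:=(8\sigma^2+2\sigma)\lambda$.

Since $X$ is connected, $r$ small joints leave at most $8kr+1$ cells. So $r$ is large if
$s_0$ is. Each joint separates two vertices of $N(X)$ in $Y$. Hence some pair
$u,u'\in N(X)$ is separated by at least $r/b^2$ small joints. List all of them as
$v_0,v_1,\dots$ in order from $u$ to $u'$. The components of $Y-v_j$ that contain $u$ are
nested branches of $Y$, and they give a chain in $Y$. At most $b$ of its beads meet
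$N(X)$. A run of consecutive beads that avoid $N(X)$ is a chain in $L$.

No inner vertex of a bead in such a run is a small joint. Indeed, the parts of $Y$ before
and after the bead, each with the adjacent end of the bead, are connected and together
contain $N(X)$. So such a joint would separate $u$ from $u'$ and would be in our list.
The inner vertices of the bead thus form cells adjacent to one of its two ends, and
the bead has at most $\beta=16kc+2$ vertices. For large $s_0$ there is a run of length
$g(\beta)$, and Lemma~\ref{lem:chain} applies inside $N[X]$.
\end{proof}

\section{Hardness for all remaining classes}\label{sec:all}

It remains to show that one of the configurations above is present. The difficulty is
that many copies of it must be adjacent to the same hubs. We obtain this by choosing
the threshold $D$ so that the configurations greatly outnumber the hubs.

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
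Suppose that $H_1,H_2,\dots$ have no $k$-certificate and that their matching-split
numbers tend to infinity. They have tree-width less than $k$. We freely pass to
subsequences, and asymptotic notation refers to $n\to\infty$.

\emph{Choosing the threshold.} By Lemma~\ref{lem:rich}, for some $m>k$ the union of the
$m$-rich sets of $H_n$ has bounded size. We may assume that it splits into vertices of
bounded degree and a set $A_n$ of vertices whose degrees tend to infinity. After
increasing $m$, every $m$-rich set is contained in $A_n$. Let $V_n$ be the union of the
components of $H_n-A_n$ with at least three vertices. As $A_n\cup V_n$ is a splitting
set, $\nu=|V_n|$ tends to infinity.

The numbers
\[
 e_n(d)=\frac1\nu\sum_{v\in V_n,\ \deg v>d}\deg v
\]
are bounded by $2k+|A_n|$, where degrees are taken in $H_n$. We may assume that
$e_n(d)\to e(d)$ for each $d$. Let $e_\infty=\inf_d e(d)$. Choose $D=D_n\to\infty$ so
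slowly that $e_n(2D)\ge e_\infty-o(1)$ and that all vertices of $A_n$ have degree greater
than $2D$. This defines $K$ and $L$. Vertices outside $A_n\cup V_n$ have bounded degree,
so $|K|=o(\nu)$. The set $V'=V_n\setminus K$ is a union of components of $L$.

Call a vertex of $V_n$ \emph{moderate} if its degree is at most $2D$. The moderate
vertices of degree greater than $d$ have total degree at most
$(e(d)-e_\infty+o(1))\nu$, and $e(d)-e_\infty\to0$ as $d\to\infty$. Consequently:
\begin{enumerate}
\item[($*$)] For every $\varepsilon>0$ there is a $\delta>0$ such that, for large $n$, any
set of at most $\delta\nu$ moderate vertices has total degree at most $\varepsilon\nu$.
\end{enumerate}

\begin{claim}\label{claim:pack}
Fix $\varepsilon>0$, $s$, and $r$. Suppose that, for infinitely many $n$, at least
$\varepsilon\nu$ vertices of $V'$ are covered by \emph{marked} connected sets of size at most
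$s$ in $L$. Then for some $n$ there are $r$ marked sets at pairwise distance greater than
$r$ in $L$ that are adjacent to the same set of at most $k$ hubs, all of degree greater
than $D+r$.
\end{claim}

To see this, let $R_0$ be the set of moderate vertices of degree greater than $d$, and let
$R_{j+1}$ consist of $R_j$ and its neighbors in $V'$. By repeated use of ($*$), we can fix
$d$ so that $|R_{r+2s}|\le\varepsilon\nu/2$ for large $n$. Consider a covered vertex outside
$R_{r+2s}$. Its ball of radius $r+2s$ in $L$ has bounded size, and every hub adjacent to
its marked set has degree greater than $2D$. A greedy choice therefore gives $\Omega(\nu)$
such marked sets at pairwise distance greater than $r$. By Lemma~\ref{lem:nbhd}, they have
only $o(\nu)$ different neighborhoods in $K$, so arbitrarily many have the same one. It has
at most $k$ elements because there is no $K_{k+1,k+1}$ minor. Since $2D\ge D+r$ for large
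$n$, the claim follows.

\emph{Small components.} A component of $L[V']$ with at most two vertices has a neighbor in
$K\setminus A_n$, by the definition of $V_n$. So its neighborhood is not $m$-rich. By
Lemma~\ref{lem:nbhd}, there are only $O(m(|K|+1))=o(\nu)$ such components. Next, suppose
that for some $h$, the components of $L[V']$ with between $3$ and $h$ vertices cover
$\Omega(\nu)$ vertices for infinitely many $n$. Then Claim~\ref{claim:pack} and
Lemma~\ref{lem:comp} give a certificate. So for every $h$, only $o(\nu)$ vertices of $V'$
lie in components with at most $h$ vertices.

\emph{Large components.} Take $s_0$ from Lemma~\ref{lem:find}, and take $\delta\le1/4$ from
($*$) for $\varepsilon=1/(4s_0)$. By Lemma~\ref{lem:decomp}, we can delete at most
$\delta\nu$ vertices from $L[V']$ so that the remaining pieces have at most $s_1$ vertices
and at most $2k+2$ neighbors, for a constant $s_1$. Let $s_2$ be given by
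Lemma~\ref{lem:find}. Pieces that have fewer than $s_0$ vertices and are adjacent to a
deleted vertex cover at most $\nu/4$ vertices. Pieces in components with at most $s_2$
vertices cover $o(\nu)$ vertices. So at least $\nu/2-o(\nu)$ vertices lie in pieces to which
Lemma~\ref{lem:find} applies.

Mark the connected sets provided by that lemma, and apply Claim~\ref{claim:pack} with $r$
large. If one of the resulting sets contains a bare path, this path is free. Otherwise
they all contain sites. The parameters of these sites are bounded, and so are the
numbers of possible labels and depths of their terminals. Hence enough of them are alike
for Lemma~\ref{lem:site}. In both cases some $H_n$ has a $k$-certificate, a contradiction.

\emph{Odd primes.} Let $p$ be odd, and suppose that the vertex-cover numbers of graphs $H_n$
without a $k$-certificate tend to infinity. By the above, $H_n$ has a splitting set $S_n$ of
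size at most some constant $c$. The number of edges of $H_n-S_n$ tends to infinity, and so
does the number of edges that are attached to $S_n$ in some common way. For $D=c+1$ and
large $n$, these edges satisfy the assumptions of Lemma~\ref{lem:edges}, again a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first item is proved in~\cite{WW,CM}. For bounded matching-split number, the count
modulo $2^t$ can be computed in polynomial time by~\cite{CDH}. Counting subgraphs reduces
parsimoniously to counting cliques, as recalled in the appendix. With the Chinese remainder
theorem, these facts give all upper bounds.

For hardness, let $p^e$ be a prime power that divides $q$. Assume that $\HH$ has unbounded
matching-split number, or that $p$ is odd and $\HH$ has unbounded vertex-cover number. By
Theorem~\ref{thm:cert}, for every $k$ we can enumerate $\HH$ until we find a graph $H_k$
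with a $k$-certificate. Let $J_k$ be the associated graph from Lemma~\ref{lem:tight} or
Lemma~\ref{lem:path}. The class $\mathcal J=\{J_k:k\ge2\}$ is recursively enumerable and has
unbounded tree-width.

Given $J\in\mathcal J$ and a $J$-colored graph $G$, search for a $k$ with $J_k=J$ and apply
the corresponding lemma, which only queries the pattern $H_k$. This is a Turing
fpt-reduction from $\Col(\mathcal J)\bmod p^e$ to $\Sub(\HH)\bmod q$. By
Lemma~\ref{lem:source}, we can therefore count cliques modulo $p^e$. The Chinese remainder
theorem combines these counts to a count modulo $q'$ in the second item and modulo $q$ in
the third.
\end{proof}

\section{Conclusion}

For every modulus, the vertex-cover number and the matching-split number determine the
parameterized complexity of counting subgraphs. Our proof is qualitative: it gives no
explicit bound on $s$ in Theorem~\ref{thm:cert}. In particular, it does not subsume the
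lower bounds under the exponential-time hypothesis that are known for matchings~\cite{CDH}
and for hereditary classes~\cite{GR}. It remains open how the optimal exponent of the
running time grows with these two numbers for general patterns.

\begin{thebibliography}{99}
\bibitem{BDH} A.~Bj\"orklund, H.~Dell, and T.~Husfeldt. The parity of set systems under
random restrictions with applications to exponential time problems. In \emph{ICALP}, 2015.
\bibitem{CDH} R.~Curticapean, H.~Dell, and T.~Husfeldt. Modular counting of subgraphs:
Matchings, matching-splittable graphs, and paths. In \emph{ESA}, LIPIcs 204, 34:1--34:17,
2021. arXiv:2107.00629.
\bibitem{CDM} R.~Curticapean, H.~Dell, and D.~Marx. Homomorphisms are a good basis for
counting small subgraphs. In \emph{STOC}, 2017.
\bibitem{CM} R.~Curticapean and D.~Marx. Complexity of counting subgraphs: Only the
boundedness of the vertex-cover number counts. In \emph{FOCS}, 2014.
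\bibitem{ES} P.~Erd\H os and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit
minimaler Knotenzahl. \emph{Wiss. Z. Univ. Halle-Wittenberg Math.-Natur. Reihe} 12, 1963.
\bibitem{FG} J.~Flum and M.~Grohe. The parameterized complexity of counting problems.
\emph{SIAM J. Comput.} 33(4):892--922, 2004.
\bibitem{FLMS} F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh. Planar
$\mathcal F$-deletion: Approximation, kernelization and optimal FPT algorithms. In
\emph{FOCS}, 2012.
\bibitem{Gaj} J.~Gajarsk\'y et al. Kernelization using structural parameters on sparse
graph classes. \emph{J. Comput. Syst. Sci.} 84, 2017.
\bibitem{GR} L.~A. Goldberg and M.~Roth. Parameterised and fine-grained subgraph counting,
modulo~2. \emph{Algorithmica} 86(4):944--1005, 2024. Conference version in \emph{ICALP}, 2023.
\bibitem{JM} B.~M.~P. Jansen and D.~Marx. Characterizing the easy-to-find subgraphs from the
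viewpoint of polynomial-time algorithms, kernels, and Turing kernels. In \emph{SODA}, 2015.
\bibitem{PRSSV} N.~Peyerimhoff, M.~Roth, J.~Schmitt, J.~Stix, and A.~Vdovina. Parameterized
(modular) counting and Cayley graph expanders. In \emph{MFCS}, 2021. arXiv:2104.14596.
\bibitem{RSW} M.~Roth, J.~Schmitt, and P.~Wellnitz. Detecting and counting small subgraphs,
and evaluating a parameterized Tutte polynomial: Lower bounds via toroidal grids and Cayley
graph expanders. In \emph{ICALP}, 2021.
\bibitem{Tho} C.~Thomassen. Girth in graphs. \emph{J. Combin. Theory Ser. B} 35, 1983.
\bibitem{WWWY} V.~Vassilevska Williams, J.~R. Wang, R.~Williams, and H.~Yu. Finding
four-node subgraphs in triangle time. In \emph{SODA}, 2015.
\bibitem{WW} V.~Vassilevska Williams and R.~Williams. Finding, minimizing, and counting
weighted subgraphs. \emph{SIAM J. Comput.} 42(3), 2013.
\end{thebibliography}

\appendix
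\section{Omitted proofs from Sections~\ref{sec:prelim} and~\ref{sec:all}}

\begin{proof}[Proof of Lemma~\ref{lem:fracture}]
Write $\rho\le\sigma$ if each $\rho_v$ refines $\sigma_v$. The fractures form a product of
partition lattices. Its top element $\top$ satisfies $J_\top=J$, and $\mu(\rho)$ is the value
of its M\"obius function at $(\rho,\top)$. We have
$\Hom(J_\rho,G)=\sum_{\sigma\ge\rho}\Emb(J_\sigma,G)$. By M\"obius inversion, the oracle
function can thus be written as $\Phi(G)=\sum_\rho c(\rho)\Hom(J_\rho,G)$, with integer
coefficients and $c(\top)=\sum_\rho a(\rho)\mu(\rho)$.

Let $G\times J_\sigma$ be the graph on pairs of equally colored vertices, with componentwise
adjacency. Then $\Hom(J_\rho,G\times J_\sigma)=\Hom(J_\rho,G)\Hom(J_\rho,J_\sigma)$, and the last
factor is $1$ if $\rho\le\sigma$ and $0$ otherwise. Hence
\[
 \sum_\sigma\mu(\sigma)\,\Phi(G\times J_\sigma)=c(\top)\,\Hom(J,G),
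\]
and $c(\top)$ is invertible modulo $p^e$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nbhd}]
Process the sets in turn. If $N(X_i)\cap K$ contains two vertices that are not yet adjacent,
use $X_i$ to add an edge between them. The final graph on $K$ is a minor of the given graph.
So it has at most $k|K|$ edges and at most $2^k|K|+1$ cliques, counting the empty one. At
most $k|K|$ sets were used, and for all others $N(X_i)\cap K$ is a clique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Let $s=\lceil 2(k+1)/\delta\rceil$ and traverse a rooted tree decomposition of width at most
$k$ from the leaves upwards. Mark a node if the bags of its subtree contain more than $s$
vertices that do not occur in the subtree of any previously marked node. This marks at most
$n/s$ nodes. Closing the marked set under least common ancestors at most doubles its size.
Delete the at most $\delta n$ vertices in marked bags.

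The nodes whose bags meet a remaining component $C$ form a subtree of unmarked nodes. Its top
node was not marked, so $|C|\le s$. By the closure property, each component of unmarked nodes
is adjacent to at most two marked nodes, and their bags contain $N(C)$.
\end{proof}

\begin{proof}[Reduction to counting cliques]
Order $V(G)$ and let $h=|V(H)|$. For each graph $H'\cong H$ on $\{1,\dots,h\}$, form a graph on
$\{1,\dots,h\}\times V(G)$. For $i<j$, join $(i,u)$ to $(j,v)$ if $u<v$ and, in case
$ij\in E(H')$, also $uv\in E(G)$. The $h$-cliques in the disjoint union of these graphs are in
bijection with the subgraphs of $G$ isomorphic to $H$.
\end{proof}

\end{document}
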